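\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\SL}{\mathsf{SL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\gate}{\mathsf e}
\newcommand{\ii}{\mathbf i}

\begin{document}

\title[Simple Borel Anosov representations]{Simple Borel Anosov representations in every dimension at least three}
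\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every closed oriented hyperbolic surface and every $d\geq3$, we construct representations of its fundamental group into $\SL(d,\Rb)$ that are Borel Anosov along simple geodesics but are not $k$-Anosov for any $k$. In $\SL(d,\Cb)$, Hitchin representations can be deformed, through simple Borel Anosov representations, to representations with dense image. Both statements fail for $d=2$. For $d\geq4$, we also show that simple Anosov representations do not form a maximal domain of discontinuity for the mapping class group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Gamma$ be the fundamental group of a closed connected oriented hyperbolic surface $S$. The mapping class group $\Mod(S)$ acts on the character varieties of $\Gamma$, and Anosov representations provide open sets on which this action is proper \cite{Lab06,Lab08}. The proof of properness only uses simple closed curves. Following Minsky's work on free groups \cite{Min}, Tholozan and Wang \cite{TW} therefore imposed the Anosov condition on a small part of the geodesic flow only.

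\begin{definition}
Let $Y\subset T^1S$ be closed and invariant under the geodesic flow. A representation $\rho:\Gamma\to\SL(d,\Cb)$ is \emph{$k$-Anosov in restriction to $Y$} if its flat bundle over $Y$ has a dominated splitting with stable bundle of rank $k$. It is \emph{Borel Anosov in restriction to $Y$} if this holds for all $1\leq k\leq d-1$. We write $\Fc_p$ for the closure of the union of the closed geodesics with at most $p$ self-intersections. For $Y=\Fc_0$ one speaks of \emph{simple} $k$-Anosov and \emph{simple} Borel Anosov representations.
\end{definition}

The main theorem of \cite{TW} gives, for $m\geq2$, a simple $m$-Anosov representation into $\SL(2m,\Cb)$ on the boundary of the set of $m$-Anosov representations. It is induced from a finite cover, and only the middle gap is controlled. Question 1.6 of \cite{TW} asks for representations into $\SL(d,\Cb)$ that are simple Borel Anosov without being Borel Anosov. Remfort-Aurat \cite{RA} settled the case $d=3$, using triangle groups in $\mathsf{PU}(2,1)$. Minsky and Wang \cite{MW} construct simple-stable representations in another family of rank one groups, $\mathsf{SO}^+(n,1)$. See \cite{CMS} for a survey. To our knowledge, no example answering the question was known for $d\geq4$, nor in $\SL(3,\Rb)$. We treat all these cases.

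\begin{theorem}\label{thm:main}
Let $d\geq3$ and $p\geq0$. The set of representations $\Gamma\to\SL(d,\Cb)$ that are Borel Anosov in restriction to $\Fc_p$ has a connected component containing all of the following:
\begin{enumerate}
\item Hitchin representations;
\item representations into $\SL(d,\Rb)$ that are not $k$-Anosov for any $k$;
\item a boundary point of the set of Borel Anosov representations and, for every $k$, a boundary point of the set of $k$-Anosov representations;
\item representations whose image is dense in $\SL(d,\Cb)$.
\end{enumerate}
\end{theorem}

Taking $p=0$ and $d=2k$ in (3) recovers the main theorem of \cite{TW}, with every gap now controlled along simple geodesics. The range of $d$ is optimal. Indeed, Lee \cite{Lee} proved that for $d=2$ no simple Anosov representation lies on the boundary of quasifuchsian space. Over the reals we obtain a complete answer.

\begin{corollary}\label{cor:real}
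There is a simple Borel Anosov representation $\Gamma\to\SL(d,\Rb)$ that is not Borel Anosov if and only if $d\geq3$.
\end{corollary}

For comparison, when $d$ is even, non-Hitchin Borel Anosov representations into $\SL(d,\Rb)$ seem to be known only for $d$ divisible by $6$ \cite{YZ}.

Our examples are obtained by bending, in the sense of \cite{JM}, by a large diagonal matrix $b$ along a separating curve $\gamma$. A strand that crosses this curve and twists $n$ times contributes the matrix $(b\rho(\gamma)^n)^{\pm1}$ to the holonomy. As $n$ varies, the moduli of the eigenvalues of this matrix cross each other, and cancellations at the crossings can destroy the Anosov property. But a geodesic with few self-intersections twists by about the same amount at every passage, so it sees at most one crossing. When $\rho(\gamma)$ is large, we can locate the leading term in the resulting matrix products and show that it is unique.

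\subsection{Further results and open questions}

\subsubsection{Maximality}
Question 1.7 of \cite{TW} asks whether simple Anosov representations form a maximal domain of discontinuity. For $d\geq4$ the answer is no, even if all values of $k$ are allowed together.

\begin{theorem}\label{thm:max}
Let $d\geq4$. There is an open subset $\mathcal W\subset\Hom(\Gamma,\SL(d,\Cb))$, invariant under conjugation and under automorphisms of $\Gamma$, such that $\Mod(S)$ acts properly discontinuously on $\mathcal W/\SL(d,\Cb)$ and:
\begin{enumerate}
\item $\mathcal W$ contains every simple $k$-Anosov representation, for every $k$;
\item $\mathcal W$ contains an irreducible representation that is not simple $k$-Anosov for any $k$.
\end{enumerate}
\end{theorem}

\subsubsection{What is not proved here}
We do not decide whether the set of simple Anosov representations into $\SL(2,\Cb)$ has components other than those consisting of quasifuchsian representations. This is the one remaining case of \cite[Question 1.6]{TW}, and it is a form of a question of Bowditch \cite{Bow}. We also leave open Theorem \ref{thm:max} for $d=3$. Unlike \cite[Theorem 4.1]{TW}, our construction does not separate $\Fc_p$ from $\Fc_{p+1}$.

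\subsection{Structure of the paper}
Section \ref{sec:geo} describes how geodesics with few self-intersections cross a separating curve. Section \ref{sec:pieces} constructs representations of the two sides of this curve into $\SL(2,\Cb)$. Section \ref{sec:constr} glues them and proves Theorem \ref{thm:main} and Corollary \ref{cor:real}. Section \ref{sec:mcg} proves Theorem \ref{thm:max}.

\section{Restricted Anosov representations and geodesics with few self-intersections}\label{sec:geo}

Fix $p\geq0$ and $d\geq2$. Closed geodesics are primitive and oriented, and $L(\delta)$ is the length of $\delta$. Self-intersections are counted as pairs of parameters. We write $\sigma_k$ for singular values and $\lambda_k$ for eigenvalues, in decreasing order of modulus.

\subsection{A criterion for domination}
Fix $o\in\Hb^2=\widetilde S$, and let $|w|$ be the distance from $o$ to $wo$, for $w\in\Gamma$. We use the following form of the Bochi--Gourmelon criterion.

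\begin{theorem}[\cite{BG}, \cite{BPS}, \cite{Wang}]\label{thm:BG}
Let $\Zc$ be a set of closed geodesics. A representation $\rho$ is $k$-Anosov in restriction to the closure of their union if and only if there is $C>0$ such that
\begin{equation}\label{eq:gap}
\log\frac{\sigma_k}{\sigma_{k+1}}\big(\rho(w^{-1}w')\big)\geq C^{-1}|w^{-1}w'|-C
\end{equation}
whenever $wo$ and $w'o$ lie within $\operatorname{diam}S$ of two points occurring in this order on a lift of a geodesic of $\Zc$. The set of such $\rho$ is open, and $C$ can be chosen locally uniformly in $\rho$.
\end{theorem}

For the last sentence see \cite[Remark 7.5]{Wang} and \cite[Sections 3.1 and 5.2]{TW}. Applying \eqref{eq:gap} to powers gives
\begin{equation}\label{eq:eig}
\log|\lambda_k/\lambda_{k+1}|(\rho(\delta))\geq C^{-1}L(\delta)\qquad(\delta\in\Zc).
\end{equation}

\subsection{Twisting around a separating curve}
Let $c$ be a simple closed geodesic cutting $S$ into a one-holed torus $S_1$ and a surface $S_2$. We take $o$ on a lift $\tilde c$ of $c$. Let $\gamma$ generate the stabilizer of $\tilde c$, and put $J=[o,\gamma o)$. Let $\Gamma_1,\Gamma_2$ be the stabilizers of the lifts of $S_1,S_2$ adjacent to $\tilde c$, so that $\Gamma=\Gamma_1*_{\langle\gamma\rangle}\Gamma_2$. An element $g\notin\langle\gamma\rangle$ of $\Gamma_1$ or $\Gamma_2$ is \emph{reduced} if the common perpendicular of $\tilde c$ and $g\tilde c$ joins $J$ to $gJ$.

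Let $\delta$ be a closed geodesic crossing $c$, and $\tilde\delta$ a lift. Let $(\tilde c_i)_{i\in\Zb}$ be the lifts of $c$ that $\tilde\delta$ crosses, numbered so that the even crossings go from $S_1$ to $S_2$. Define $w_i\in\Gamma$ by asking that $w_i\tilde c=\tilde c_i$ and that $w_iJ$ contain the foot of the perpendicular from $\tilde c_{i-1}$. Then
\begin{equation}\label{eq:word}
w_i^{-1}w_{i+1}=\gamma^{n_i}g_i,
\end{equation}
where $n_i\in\Zb$ and $g_i$ is reduced, in $\Gamma_2$ for $i$ even and in $\Gamma_1$ for $i$ odd.

\begin{lemma}\label{lem:twist}
There is a constant $C_S$, depending only on $(S,c)$, such that:
\begin{enumerate}
\item $\tilde\delta$ passes within $C_S$ of the points $w_io$, in increasing order of $i$;
\item if $\delta$ has at most $p$ self-intersections, the integers $(-1)^in_i$ lie in an interval of length $p+C_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
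The distances between distinct lifts of $c$ are bounded below. So a geodesic segment joining two of them passes uniformly close to both feet of their common perpendicular. This gives (1).

For (2), fix an embedded collar of $c$. The $i$-th passage of $\delta$ through the collar is an arc joining its two boundary circles. Define its winding as the signed distance between the projections to $\tilde c_i$ of its end in $S_1$ and its end in $S_2$. A geodesic ray outside the lifted collar has a projection of bounded diameter, and so do the half-planes behind $\tilde c_{i\pm1}$. Hence the winding is $(-1)^in_iL(c)$ up to a bounded error. Two arcs whose windings differ by more than $(p+2)L(c)$ cross more than $p$ times.
\end{proof}

\subsection{Tiles and gates}
Let $(S',\Gamma')$ be either $(S_1,\Gamma_1)$ or $(S_2,\Gamma_2)$. Choose a simple non-separating geodesic arc $\gate\subset S'$, orthogonal to $c$ at both ends. Its lifts, called \emph{gates}, cut $\widetilde S'$ into convex \emph{tiles}, whose dual graph is a tree. The boundary of a tile consists alternately of gates and of \emph{sides}, which are segments of lifts of $c$.

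Fix a tile $\Theta$ adjacent to $\tilde c$, with stabilizer $\mathsf F$. Its gates form two $\mathsf F$-orbits. Choose representatives $\gate_\pm$, and let $\beta\in\Gamma'$ satisfy $\beta\gate_-=\gate_+$. Then $\Gamma'=\mathsf F*\langle\beta\rangle$. For $S_1$ the tile is a strip, $\mathsf F=\langle\alpha\rangle$ is cyclic, and the sides join $\alpha^n\gate_\pm$ to $\alpha^{n+1}\gate_\pm$.

Put $q=p+4$. We call a pair of distinct gates of a tile \emph{admissible}, unless $S'=S_1$ and the pair is a translate of $\{\gate_+,\alpha^n\gate_+\}$ or of $\{\gate_-,\alpha^n\gate_-\}$ with $|n|\geq q$. A geodesic path in the tree is \emph{admissible} if all its pairs of consecutive gates are. Each lift of $c$ follows an admissible line of the tree. An element $g\in\Gamma'\setminus\langle\gamma\rangle$ is \emph{admissible} if the four lines joining an end of $\tilde c$ to an end of $g\tilde c$ are admissible. It is \emph{thin} if a gate joins $\tilde c$ to $g\tilde c$, and \emph{thick} otherwise.

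\begin{lemma}\label{lem:adm}
Let $\delta$ have at most $p$ self-intersections. If $\delta$ crosses $c$, the elements $g_i$ in \eqref{eq:word} are admissible. Otherwise, the gates met by $\tilde\delta$ form an admissible path.
\end{lemma}

\begin{proof}
Only $S_1$ matters. Parametrize each boundary line of $\Theta$ by $\Rb$, so that $\alpha$ acts by $+1$ and $\alpha^n\gate_\pm=[n-\frac14,n+\frac14]$. Suppose that a lift of $\delta$ crosses $\Theta$ with both endpoints $t<t'$ on the same line. This arc meets its translate by $\alpha^n$ for each integer $0<n<t'-t$, and these give distinct self-intersections of $\delta$. So $t'-t\leq p+1$. This proves the second assertion.

Thin elements are admissible since $q>2$. Let $g_i$ be thick, and consider a tile in which one of the four lines does not follow a side of the two lifts of $c$. Then $\tilde\delta$ crosses this tile. The two gates used by the line are centred within $\frac54$ of the two endpoints of this crossing. If they lie on the same boundary line, their indices differ by at most $p+1+\frac52<q$.
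\end{proof}

\section{Representations of subsurfaces with long boundary}\label{sec:pieces}

\subsection{Minors of the irreducible representation}
Let $\tau:\SL(2,\Cb)\to\SL(d,\Cb)$ be the irreducible representation, written in the normalized monomial basis so that it sends $\mathsf{SU}(2)$ to unitary matrices. Put $\tau_k=\Lambda^k\tau$ and $\kappa=k(d-k)/2$. If $M$ moves the base point $o'\in\Hb^3$ by a distance $t$, then
\begin{equation}\label{eq:sv}
\|\tau_k(M)\|=e^{\kappa t},\qquad \frac{\sigma_1}{\sigma_2}(\tau_k(M))=e^t.
\end{equation}
The entries of $\tau_k$ are indexed by the $k$-element subsets $K\subset\{1,\dots,d\}$. Put $\bar K=\{d+1-a:a\in K\}$. For $K=\{a_1<\dots<a_k\}$ and $K'=\{a'_1<\dots<a'_k\}$, put
\[\dist(K,K')=\sum_n|a_n-a'_n|\leq d^2/4.\]
Let
\[
h(u)=\begin{pmatrix}e^{u/2}&0\\0&e^{-u/2}\end{pmatrix},\qquad
R(r)=\begin{pmatrix}\cosh\frac r2&\sinh\frac r2\\ \sinh\frac r2&\cosh\frac r2\end{pmatrix}\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
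\]
Any $M\in\SL(2,\Cb)$ with non-zero entries can be written $\pm h(u)R(r)h(v)$ with $\re r\geq0$. In terms of the action on $\Cb\mathbf P^1$,
\begin{equation}\label{eq:ur}
e^{2u}=M(0)M(\infty),\qquad \chi:=\tanh^2(r/2)=M(\infty)/M(0).
\end{equation}
Moreover $M^{-1}=\pm h(-v)R(r)h(-u)$.

\begin{lemma}\label{lem:minors}
There is a finite set $Z\subset\Cb^*\setminus(0,\infty)$, invariant under inversion, such that for all $k,K,K'$:
\begin{enumerate}
\item $|\tau_k(R(r))_{KK'}|\asymp\|\tau_k(R(r))\|$ when $\chi$ stays in a compact subset of $\Cb^*\setminus Z$;
\item $|\tau_k(R(r))_{KK'}|\asymp|r|^{\dist(K,\bar K')}$ as $r\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\tau_k(R(r))_{KK'}=\pm(e^{rA})_{K\bar K'}$, where $A$ is a symmetric matrix with non-negative entries and $A_{KK'}>0$ exactly when $\dist(K,K')=1$. Expanding the exponential gives (2), and shows that the entries of $e^{rA}$ are positive for $r>0$. They are Laurent polynomials in $e^{r/2}$. By the Perron--Frobenius theorem, each is asymptotic to a positive multiple of $e^{\kappa r}$ as $\re r\to+\infty$, that is, as $\chi\to1$.

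The substitutions $r\mapsto-r$ and $r\mapsto r+2\pi\ii$ only change signs of entries. The substitution $r\mapsto r+\pi\ii$ inverts $\chi$ and permutes the moduli of the entries. So we can take for $Z$ the set of $\chi\in\Cb^*\setminus\{1\}$ at which some entry vanishes, for some $k$. Then (1) follows by compactness.
\end{proof}

\subsection{Seeds}
A \emph{seed} for $S'$ consists of a faithful convex cocompact representation $j_0:\mathsf F\to\SL(2,\Cb)$ and two points $x_\pm\in\Cb\mathbf P^1$. It assigns to each gate of $\Theta$ a point, by $x(f\gate_\pm)=j_0(f)x_\pm$. We use the spherical metric on $\Cb\mathbf P^1$.

\begin{definition}
A family of seeds is \emph{regular} if there is $\varrho>0$ such that each member satisfies the following.
\begin{enumerate}
\item[(R1)] $\|j_0\|\leq1/\varrho$ on a fixed finite generating set of $\mathsf F$. The limit set of $j_0$ has diameter at least $\varrho$ and is at distance at least $\varrho$ from $x_\pm$.
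\item[(R2)] If $\{\gate_\pm,\gate'\}$ is an admissible pair, then $x(\gate')$ is at distance at least $\varrho$ from $x_\pm$.
\item[(R3)] Let two sides of $\Theta$ have gates $\gate_1,\gate_2$ and $\gate_3,\gate_4$, pairwise distinct and pairwise admissible. Let $\phi$ be a M\"obius map sending $x(\gate_1),x(\gate_2)$ to $0,\infty$. Then the cross-ratio $\phi(x(\gate_3))/\phi(x(\gate_4))$ is at distance at least $\varrho$ from $Z$.
\end{enumerate}
\end{definition}

A seed is \emph{Fuchsian} if $j_0$ is real and uniformizes the interior of $S'\setminus\gate$, and $x_\pm$ lie in the intervals of discontinuity corresponding to the boundary lines of $\Theta$ that contain $\gate_\pm$. Such a seed is regular. Indeed, (R1) and (R2) follow from proper discontinuity. In (R3) the two sides correspond to disjoint intervals of $\Rb\mathbf P^1$, so the cross-ratio is positive.

For $S_1$, consider the seeds $j_0(\alpha)=h(t)$, $x_+=1$, $x_-=x$, where $\re t>0$ and $x\in\Cb^*$. We denote them by $(t,x)$. They are Fuchsian when $t>0$ and $x<0$.

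\begin{lemma}\label{lem:path}
There is a regular family of seeds for $S_1$ forming a half-open path, which starts at a Fuchsian seed and ends with the seeds $(s+2\pi\ii/q,\,x)$, where $x$ is fixed and $s$ decreases to $0$.
\end{lemma}

\begin{proof}
Put $\mu=e^t$. The cross-ratios in (R3) are, up to inversion, the numbers
\[\chi(\mu,z)=\frac{\mu(z-1)^2}{(z-\mu)(\mu z-1)},\]
for $z=\mu^nx$ with $n\in\Zb$, and for $z=\mu^n$ with $2\leq|n|\leq q-2$. Note that $\chi(\mu,0)=\chi(\mu,\infty)=1\notin Z$. Hence the conditions $\mu^nx=1$ and $\chi(\mu,z)\in Z$ define a locally finite union of complex curves in the space of $(t,x)$, disjoint from the Fuchsian seeds. Its complement is path connected, and the compact subsets of this complement are regular families.

Let $\omega=e^{2\pi\ii/q}$. The rational function $\chi(\omega,\cdot)$ is not constant. So we can choose $x$ such that it avoids $Z\cup\{0,\infty\}$ on the $q$ half-lines $\Rb_{>0}\,\omega^nx$. In particular these half-lines avoid $1$. For $t=s+2\pi\ii/q$ they contain all the points $\mu^nx$. Also $\omega^n\neq1$ for $0<|n|<q$. Finally $\chi(\omega,\omega^n)>0$ for $2\leq|n|\leq q-2$, since $\{1,\omega\}$ and $\{\omega^n,\omega^{n+1}\}$ are unlinked pairs on a circle. By continuity, and compactness of the closed half-lines in $\Cb\mathbf P^1$, the seeds $(s+2\pi\ii/q,x)$ with $s>0$ small form a regular family. Join one of them to a Fuchsian seed in the above complement.
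\end{proof}

From now on we fix this family for $S_1$, and one Fuchsian seed for $S_2$.

\subsection{Extending a seed}
Let $\ell$ be a large real parameter. Constants denoted by $C$, or implicit in $O(\cdot)$ and $\asymp$, depend only on $S$, $p$, $d$ and the choices fixed so far. They do \emph{not} depend on $\ell$ or on the seed in the family. Constants denoted by $C'$ may depend on $\ell$ and on the representations under discussion, but never on a geodesic. We enlarge $C_S$ when needed.

\begin{proposition}\label{prop:piece}
For $\ell$ large enough, each seed yields a representation $j:\Gamma'\to\SL(2,\Cb)$, conjugate to an extension of $j_0$, with $j(\gamma)=-h(4\ell)$ and the following properties.
\begin{enumerate}
\item Let $g$ be reduced and admissible. Put $\varepsilon=1$ if $g$ is thin and $\varepsilon=0$ if it is thick. Then $j(g)=\pm h(u)R(r)h(v)$, where each of $\re u$, $\re v$ has the form $n\ell+O(1)$ with $n\in\varepsilon+2\Zb$ and $|n|\leq C_S$, and
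\[|\tau_k(R(r))_{KK'}|\asymp\|\tau_k(R(r))\|\,e^{-\varepsilon\ell\dist(K,\bar K')}.\]
\item The orbit map $wo\mapsto j(w)o'$ is a $(C',C')$-quasi-isometric embedding along each geodesic segment of $\widetilde S'$ whose gates form an admissible path.
\item A Fuchsian seed yields the holonomy of a hyperbolic structure on $S'$, up to conjugation, and a path of seeds yields a path of representations.
\end{enumerate}
These properties persist after conjugation by $h(\ii\vartheta)$, $\vartheta\in\Rb$.
\end{proposition}

\begin{proof}
\emph{Choice of $j(\beta)$.} Extend $j_0$ by letting $j(\beta)=B$ have eigenvalues $\zeta^{\pm1/2}$ on the lines $x_\pm$. The element $\gamma^{\pm1}$ is conjugate to $\beta f_-\beta^{-1}f_+$, where $f_\pm\in\mathsf F$ moves $\gate_\pm$ to the other end of an adjacent side. Thus
\[\operatorname{tr}j(\gamma)=a_+\zeta+a_0+a_-\zeta^{-1}\]
with bounded coefficients. Here $a_+=\operatorname{tr}(\Pi_+j_0(f_-)\Pi_-j_0(f_+))$, where $\Pi_\pm$ are the spectral projections of $B$. By (R2), $j_0(f_\pm)$ moves $x_\pm$ a definite distance, so $|a_+|\asymp1$. The equation $\operatorname{tr}j(\gamma)=-2\cosh2\ell$ therefore has a unique solution with $|\zeta|\asymp e^{2\ell}$, and it depends continuously on the seed. We take this solution.

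For a Fuchsian seed, any large $\zeta>0$ gives the holonomy of a hyperbolic structure on $S'$, by Klein's combination theorem. The trace of its boundary, a product of commutators, is negative because $S'$ has odd Euler characteristic. So the coefficients are real, $a_+<0$, and our solution is positive.

\emph{Ping-pong.} The limit set of $j_0$ is invariant and has diameter at least $\varrho$. So the point most expanded by $j_0(f)$ is within $O(\|j_0(f)\|^{-2})$ of it. Hence $j_0(f)$ has derivative $O(\|j_0(f)\|^{-2})$ on the $\varrho/2$-discs about $x_\pm$.

The map $B^{\pm1}$ sends the complement of the $\varrho/2$-disc about $x_\mp$ into a disc $\Dc_\pm$ of radius $O(e^{-2\ell})$ about $x_\pm$, with derivative $O(e^{-2\ell})$. Put $\Dc(f\gate_\pm)=j_0(f)\Dc_\pm$. These discs have diameter $O(e^{-2\ell})$. By (R2), an admissible ray leaving $\Theta$ through a gate $\gate'$ determines a nested sequence of discs, which shrinks to a point of $\Dc(\gate')$. This assigns points of $\Cb\mathbf P^1$ equivariantly to the ends of admissible rays. The forward and backward ends of $\tilde c$ are sent to the attracting and repelling points of $j(\gamma)$.

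\emph{Proof of (2).} Let $w=f_0\beta^{\pm1}f_1\cdots\beta^{\pm1}f_n$ be in normal form, and suppose that the path from $\Theta$ to $w\Theta$ is admissible. By (R1), there is a limit point $y$ of $j_0$ at which $j_0(f_n)$ has derivative $O(\|j_0(f_n)\|^{-2})$. Apply the letters of $w$ to $y$ from right to left. By (R1), (R2) and admissibility, the above derivative bounds hold at every step. Therefore
\[\|j(w)\|^{-2}\leq|j(w)'(y)|\leq C^{n+1}e^{-2\ell n}\prod_{i=0}^n\|j_0(f_i)\|^{-2}.\]
For $\ell$ large, this gives $2\log\|j(w)\|\geq n+\sum_i2\log\|j_0(f_i)\|-C$. Since $j_0$ is a quasi-isometric embedding, the right-hand side is at least $|w|/C'-C'$. This proves (2).

\emph{Proof of (1).} Let $\omega_n\Theta$, $n\in\Zb$, be the tiles along $\tilde c$, with $\omega_0=1$ and $\omega_{n+2}=\gamma\omega_n$. The images under $j(\omega_n)^{-1}$ of the two fixed points of $j(\gamma)$ lie in the discs of the two gates of a side of $\Theta$. Only two sides occur, so these images are a definite distance apart. Thus $j(\omega_n)o'$ is within $O(1)$ of the axis of $j(\gamma)$. Consecutive such points are at distance $2\ell+O(1)$, and $j(\gamma)$ translates by $4\ell$.

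Now conjugate $j$ so that $j(\gamma)=-h(4\ell)$ and the projection of the old base point to the axis becomes $o'$. This can be done continuously along a path of seeds, which completes the proof of (3). After this conjugation, $j(\omega_n)o'$ is within $O(1)$ of $h(2n\ell)o'$. Consider an admissible ray that leaves $\omega_n\Theta$ through a gate forming admissible pairs with both gates of this tile on $\tilde c$. By (R1) and (R2), it ends at a point of modulus $\asymp e^{2n\ell}$.

If $g$ is thick, both ends of $g\tilde c$ leave one tile $\omega_n\Theta$ in this way. By \eqref{eq:ur}, $\re u=2n\ell+O(1)$ and $|\chi|\asymp1$. If the two ends use the same gate, then $\chi=1+O(e^{-2\ell})$. Otherwise $\chi^{\pm1}$ is within $O(e^{-2\ell})$ of a cross-ratio in (R3). In both cases Lemma \ref{lem:minors}(1) applies.

If $g$ is thin, then $g\tilde c$ shares with $\tilde c$ the gate between two tiles $\omega_n\Theta$ and $\omega_{n+1}\Theta$, and runs in the opposite direction. So $|j(g)(\infty)|\asymp e^{2n\ell}$ and $|j(g)(0)|\asymp e^{2(n+1)\ell}$. Hence $\re u=(2n+1)\ell+O(1)$, we can take $|r|\asymp e^{-\ell}$, and Lemma \ref{lem:minors}(2) applies.

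In both cases, the perpendicular from $\tilde c$ to $g\tilde c$ starts in the closed tile $\omega_n\Theta$. As $g$ is reduced, $n$ is bounded in terms of the hyperbolic surface alone. The claim about $v$ follows by considering $g^{-1}$.
\end{proof}

\section{Construction of simple Borel Anosov representations}\label{sec:constr}

\subsection{Bending and walls}
Let $j_1,j_2$ be the representations of $\Gamma_1,\Gamma_2$ given by Proposition \ref{prop:piece}, for the same $\ell$. They agree on $\gamma$. For an invertible matrix $b=\diag(b_1,\dots,b_d)$, define $\rho_b:\Gamma\to\SL(d,\Cb)$ by
\[\rho_b|_{\Gamma_1}=\tau\circ j_1,\qquad\rho_b|_{\Gamma_2}=b\,(\tau\circ j_2)\,b^{-1}.\]
Write $|b_a|=e^{\ell\theta_a}$ and
\[f_a(s)=\theta_a+\Big(\frac{d+1}2-a\Big)s.\]
For $a<a'$, the functions $f_a$ and $f_{a'}$ agree at the \emph{wall} $s_{aa'}=(\theta_{a'}-\theta_a)/(a'-a)$.

Suppose that the sequence $(\theta_a)$ is strictly convex. At $s_{aa'}$, the indices between $a$ and $a'$ give smaller values than $f_a=f_{a'}$, and the other indices give larger values. So the two equal values have ranks $k$ and $k+1$ from the top, where $k=d-(a'-a)$. We call $k$ the \emph{level} of the wall.

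Let $\delta$ cross $c$ and have at most $p$ self-intersections. Its \emph{window} $I(\delta)$ is the closed $(2C_S+d^2)$-neighbourhood of the convex hull of the integers $4(-1)^in_i$. By Lemma \ref{lem:twist}, its length is at most a constant $\Delta$ depending only on $S$, $p$ and $d$.

\begin{definition}
The vector $\theta$ is \emph{spread} if it is strictly convex and its $\binom d2$ walls are pairwise more than $\Delta$ apart. Put $\eta=1/(4d)$. The vector $\theta$ is \emph{arithmetic} if $\theta_a=N_a-a\eta$ with $N_a\in\Zb$ and, in case $d=2m$ is even,
\begin{equation}\label{eq:cong}
N_{a+m}-N_a\equiv4(a-1)\pmod{2m}\qquad(1\leq a\leq m).
\end{equation}
\end{definition}

Spread arithmetic vectors exist. Take a strictly convex vector with distinct walls, multiply it by a large number, and change it by a bounded amount.

Let $\Zc_k$ be the set of closed geodesics with at most $p$ self-intersections that either do not cross $c$, or have no wall of level $k$ or $d-k$ in their window. The main estimate is the following. It puts no condition on the arguments of the $b_a$.

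\begin{proposition}\label{prop:main}
For $\ell$ large enough, the following holds for every seed in our family, every $k$, and every $b$ such that $\theta$ is spread.
\begin{enumerate}
\item $\rho_b$ is $k$-Anosov in restriction to the closure of the union of the geodesics of $\Zc_k$.
\item If $d\geq3$ and $\theta$ is arithmetic, then $\rho_b$ is $k$-Anosov in restriction to $\Fc_p$.
\end{enumerate}
\end{proposition}

\subsection{The leading term}
Fix $k$ and a geodesic $\delta$ that crosses $c$ and has at most $p$ self-intersections. Assume that $\theta$ is spread, and either that $\delta\in\Zc_k$ or that $d\geq3$ and $\theta$ is arithmetic.

By Lemma \ref{lem:adm} and Proposition \ref{prop:piece}, the image of $g_i$ under $j_1$ or $j_2$ is $\pm h(u_i)R(r_i)h(v_i)$. Let $\varepsilon_i\in\{0,1\}$ record whether $g_i$ is thin. Put
\[D_i=\Lambda^k\big(b^{(-1)^i}\tau(h(v_{i-1}+4\ell n_i+u_i))\big),\qquad P_i=\tau_k(R(r_i)).\]
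By \eqref{eq:word},
\begin{equation}\label{eq:H}
H_i:=\Lambda^k\rho_b(w_i^{-1}w_{i+1})=\pm T_i^{-1}D_iP_iT_{i+1},
\end{equation}
where $T_i=\tau_k(h(v_{i-1}))$ for $i$ even and $T_i=\tau_k(h(v_{i-1}))\Lambda^kb^{-1}$ for $i$ odd. Note that $\|T_i^{\pm1}\|\leq C'$. We have
\[(-1)^i\re(v_{i-1}+4\ell n_i+u_i)=\ell s_i+O(1),\]
where $s_i$ is an integer such that
\begin{equation}\label{eq:si}
s_i\equiv\varepsilon_{i-1}+\varepsilon_i\pmod2,\qquad[s_i-d^2,s_i+d^2]\subset I(\delta).
\end{equation}
Therefore
\begin{equation}\label{eq:entries}
\log|(D_iP_i)_{KK'}|=\log\|P_i\|+\ell\,W_i(K,K')+O(1),
\end{equation}
where
\[W_i(K,K')=F_i(K)-\varepsilon_i\dist(K,\bar K'),\qquad F_i(K)=(-1)^i\sum_{a\in K}f_a(s_i).\]

The next lemma says that, in a product of these matrices, a single term dominates, and that this term forgets its endpoint after three steps.

\begin{lemma}\label{lem:maxplus}
For every $i_0$ there are real functions $X_i$ and self-maps $\pi_i$ of the set of $k$-element subsets, defined for $i\geq i_0$, such that:
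\begin{enumerate}
\item $\max X_i-\min X_i\leq d^2/4$;
\item $X_i(K)+W_i(K,K')-X_{i+1}(K')$ vanishes if $K=\pi_i(K')$, and is at most $-\eta$ otherwise;
\item $\pi_i\circ\pi_{i+1}\circ\pi_{i+2}$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Ac_i$ be the collection of sets $K$ that maximize $(-1)^i\sum_{a\in K}f_a(s)$ for some $s\in I(\delta)$. The window contains at most one wall $s_{aa'}$. So $\Ac_i$ is a singleton, unless there is such a wall and its level is $k$ (for $i$ even) or $d-k$ (for $i$ odd). In that case $\Ac_i$ consists of two sets, which differ by exchanging $a$ and $a'$. A set outside $\Ac_i$ can be improved by exchanging two indices whose wall is outside the window. By \eqref{eq:si},
\begin{equation}\label{eq:inactive}
F_i(K)\leq\max F_i-d^2\qquad(K\notin\Ac_i).
\end{equation}

Choose $A\in\Ac_{i_0-1}$ and define
\begin{gather*}
X_{i_0}(K)=-\varepsilon_{i_0-1}\dist(A,\bar K),\\
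X_{i+1}(K')=\max_K\big(X_i(K)+W_i(K,K')\big).
\end{gather*}
Let $\pi_i(K')$ be a set attaining the maximum. Since $0\leq\dist\leq d^2/4$, (1) holds. By \eqref{eq:inactive}, sets outside $\Ac_i$ miss the maximum by at least $d^2/2$. So $\pi_i$ takes values in $\Ac_i$, and for (2) it only remains to compare the two elements of $\Ac_i$, when there are two. If all $\Ac_i$ are singletons, we are done. Otherwise $\delta\notin\Zc_k$, so $\theta$ is arithmetic and $d\geq3$.

\smallskip
\emph{Case 1: $2k\neq d$.} Then $\Ac_i$ has two elements for one parity of $i$ and one element for the other, which gives (3). If $\Ac_i$ has two elements, then $\Ac_{i-1}$ has one, so $X_i$ is integer valued up to an additive constant. The two competing values therefore differ by an element of $\pm(\theta_a-\theta_{a'})+\Zb$. Its distance to $\Zb$ is $(a'-a)\eta\geq\eta$. This gives (2).

\smallskip
\emph{Case 2: $d=2m$ and $k=m\geq2$.} The wall is $s_{a,a+m}$ for some $1\leq a\leq m$. Put
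\[K_x=\{1,\dots,x\}\cup\{m+x+1,\dots,2m\}.\]
Then $\Ac_i=\{A_i^0,A_i^1\}$, where $A_i^\iota$ is $K_{a-1+\iota}$ for $i$ even and its complement for $i$ odd. For both parities,
\[F_i(A_i^1)-F_i(A_i^0)=\theta_a-\theta_{a+m}+ms_i.\]
The set $\overline{K_y^{\,c}}$ is the interval $\{m+1-y,\dots,2m-y\}$, so
\[\dist\big(K_x,\overline{K_y^{\,c}}\big)=x(m-y)+(m-x)y.\]
The involution $K\mapsto\bar K$ preserves $\dist$. Hence, for both parities,
\begin{equation}\label{eq:dist}
\dist\big(A_i^\iota,\overline{A_{i+1}^{\iota'}}\big)=\mathrm{const}+(m-2a+2)(\iota+\iota')-2\iota\iota'.
\end{equation}

Let $z_i$ be the value of $X_i(\cdot)+W_i(\cdot,A_{i+1}^0)$ at $A_i^1$ minus its value at $A_i^0$. If $A_{i+1}^0$ is replaced by $A_{i+1}^1$, this difference becomes $z_i+2\varepsilon_i$. If it is replaced by any other set, the difference stays in $z_i+\Zb$. By \eqref{eq:dist} we have $z_{i_0}\in y_{i_0}+\{0,2\}$ and
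\begin{equation}\label{eq:rec}
z_{i+1}=y_{i+1}+\max(0,z_i+2\varepsilon_i)-\max(0,z_i),
\end{equation}
where
\[y_i=\theta_a-\theta_{a+m}+m(s_i-\varepsilon_{i-1}-\varepsilon_i)+(2a-2)(\varepsilon_{i-1}+\varepsilon_i).\]
Since $m\eta=\frac18$, the congruences \eqref{eq:cong} and \eqref{eq:si} give
\begin{equation}\label{eq:y}
y_i\in\tfrac18+2\Zb\ \text{ always},\qquad y_i\in\tfrac18+2m\Zb\ \text{ if }\varepsilon_{i-1}=\varepsilon_i=1.
\end{equation}

Call $i$ a \emph{pass} if $\varepsilon_i=1$ and $-2<z_i<0$. We claim that, for every $i\geq i_0$, either $z_i\in\frac18+2\Zb$, or $z_i\in\frac14+2\Zb$ and $i$ is not a pass.

The claim holds for $i_0$. Assume it for $i$. If $i$ is not a pass, then \eqref{eq:rec} gives $z_{i+1}\in y_{i+1}+\{0,2\}\subset\frac18+2\Zb$. If $i$ is a pass, then $z_i=\frac18-2$, and so $z_{i+1}=y_{i+1}+\frac18\in\frac14+2\Zb$. If $i+1$ were also a pass, we would have $z_{i+1}=\frac14-2$, whereas \eqref{eq:y} would give $z_{i+1}\in\frac14+2m\Zb$. This is impossible because $m\geq2$. The claim follows, and we have also shown that two passes are never consecutive.

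Thus $z_i$ is at distance at least $\frac18\geq\eta$ from $\Zb$, which gives (2). If $i$ is not a pass, then $z_i$ and $z_i+2\varepsilon_i$ have the same sign, so $\pi_i$ is constant on $\Ac_{i+1}$. One of $i$, $i+1$ is not a pass, which gives (3).
\end{proof}

\subsection{Proof of the main estimate}
We now turn Lemma \ref{lem:maxplus} into a singular value gap. The argument is in the spirit of the avalanche principle \cite{GS}.

\begin{proof}[Proof of Proposition \ref{prop:main}]
We check \eqref{eq:gap}. For geodesics that do not cross $c$, it follows from Lemma \ref{lem:adm}, Proposition \ref{prop:piece}(2) and \eqref{eq:sv}. So let $\delta$ be as in the previous subsection.

\emph{Products of the $H_i$.} Fix $i_0$ and apply Lemma \ref{lem:maxplus}. Let $G_i$ be the diagonal matrix with entries $e^{\ell(X_i(K)-\max X_i)}$, so that $\|G_i^{\pm1}\|\leq C'$. Put
\[\nu_i=\|P_i\|e^{\ell(\max X_{i+1}-\max X_i)},\qquad M_i=\nu_i^{-1}G_iD_iP_iG_{i+1}^{-1}.\]
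By \eqref{eq:entries}, the entry $(M_i)_{KK'}$ has modulus $\asymp1$ if $K=\pi_i(K')$, and $O(e^{-\eta\ell})$ otherwise. In particular $\|H_i\|/C'\leq\nu_i\leq C'\|H_i\|$.

By Lemma \ref{lem:maxplus}(3), for $\ell$ large, the matrix $\widehat M=M_iM_{i+1}M_{i+2}$ has one row whose entries all have modulus $\asymp1$, and its other entries are $O(e^{-\eta\ell})$. Hence $\|\Lambda^2\widehat M\|=O(e^{-\eta\ell})$. Moreover, for a suitable $C$ and all large $\ell$, right multiplication by $\widehat M$ preserves the set of row vectors $x$ with $\max|x_K|\leq C\min|x_K|$, and $\|x\widehat M\|\asymp\|x\|$ on this set.

Group the factors in threes. At most two factors are left over, and they are handled by $\|M_i\|\leq C$, after completing them to a triple for the lower bound. Using \eqref{eq:H}, we get for $i\geq i_0$ and $N\geq0$
\begin{align}
\|H_i\cdots H_{i+N-1}\|&\geq\frac1{C'}\,C^{-N}\,\nu_i\cdots\nu_{i+N-1},\label{eq:low}\\
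\|\Lambda^2(H_i\cdots H_{i+N-1})\|&\leq C'\,(Ce^{-\eta\ell/3})^N(\nu_i\cdots\nu_{i+N-1})^2.\label{eq:up}
\end{align}

\emph{Arbitrary segments.} Let $w,w'$ be as in Theorem \ref{thm:BG}. By Lemma \ref{lem:twist}(1), $\tilde\delta$ stays uniformly close to the union of the segments $[w_io,w_{i+1}o]$. Each of these lies in a lift of $S_1$ or $S_2$, and crosses an admissible path of gates by Lemma \ref{lem:adm}. So Proposition \ref{prop:piece}(2) applies to them.

After bounded modifications, we may assume that $wo$ is near the segment of index $i_0$, with $w_{i_0}^{-1}w$ in the corresponding group $\Gamma_1$ or $\Gamma_2$, and likewise for $w'$ with an index $i_1\geq i_0$. If $i_0=i_1$, then \eqref{eq:gap} follows from Proposition \ref{prop:piece}(2). Otherwise, put $N=i_1-i_0-1$ and split $H_{i_0}=Q_0Q$ at $w$ and $H_{i_1}=Q'Q_1$ at $w'$. Then
\[\Pi:=\Lambda^k\rho_b(w^{-1}w')=QH_{i_0+1}\cdots H_{i_1-1}Q'.\]
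Proposition \ref{prop:piece}(2), the Morse lemma in $\Hb^3$ and \eqref{eq:sv} give
\[\|Q_0\|\|Q\|\leq C'\nu_{i_0},\qquad\|Q'\|\|Q_1\|\leq C'\nu_{i_1}.\]
Put $\mathcal N=\|Q\|\|Q'\|\prod_{i_0<i<i_1}\nu_i$. Applying \eqref{eq:low} to $Q_0\Pi Q_1=H_{i_0}\cdots H_{i_1}$, we find
\[\|\Pi\|\geq C^{-N}\mathcal N/C'.\]

We bound $\|\Lambda^2\Pi\|$ in two ways. First, \eqref{eq:up} gives
\[\|\Lambda^2\Pi\|\leq C'(Ce^{-\eta\ell/3})^N\mathcal N^2.\]
Second, put $T=|w^{-1}w'|$ and apply Proposition \ref{prop:piece}(2) and \eqref{eq:sv} to each of the $N+2$ factors of $\Pi$. This gives
\[\|\Lambda^2\Pi\|\leq(C')^{N+1}e^{-T/C'}\mathcal N^2.\]
The left-hand side of \eqref{eq:gap} is $\mathsf g=\log(\|\Pi\|^2/\|\Lambda^2\Pi\|)$. Since $C$ does not depend on $\ell$, for $\ell$ large we obtain
\[\mathsf g\geq N-C'\qquad\text{and}\qquad\mathsf g\geq T/C'-C'(N+1).\]
Adding $C'$ times the first inequality to the second eliminates $N$ and proves \eqref{eq:gap}.
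\end{proof}

\subsection{Failure of the Anosov property}
Suppose that both seeds are Fuchsian. Conjugating by rotations $h(\ii\vartheta)$, we arrange that $j_1$ and $j_2$ are real, with limit sets on opposite sides of $\{0,\infty\}$. They then combine to a Fuchsian representation $j$ of $\Gamma$, and $\rho_{\mathrm{Id}}=\tau\circ j$. The following obstruction is an elementary relative of the invariants of Guichard and Wienhard \cite{GW}.

\begin{lemma}\label{lem:sign}
If $b$ is real and $\rho_b$ is $k$-Anosov, then $(b_1\cdots b_k)(b_{d-k+1}\cdots b_d)>0$.
\end{lemma}

\begin{proof}
Let $V=\Lambda^k\Rb^d$. The representation has continuous equivariant transverse boundary maps $\xi:\partial_\infty\Gamma\to\mathbf P(V)$ and $\xi^*:\partial_\infty\Gamma\to\mathbf P(V^*)$. At the attracting point of an element of $\Gamma$, they are given by the attracting lines of its image.

Let $x$ and $y$ be the attracting points of elements of $\Gamma_1\setminus\langle\gamma\rangle$ and $\Gamma_2\setminus\langle\gamma\rangle$. The fixed points of $\gamma$ separate $x$ from $y$. On the complementary interval $I$ containing $y$, lift $\xi$ to a continuous map $\hat\xi:I\to V\setminus\{0\}$. For $z\in I$, the vector $\rho_b(\gamma)^2\hat\xi(z)$ is a positive multiple of $\hat\xi(\gamma^2z)$, because $I$ is connected. Let $\phi$ span $\xi^*(x)$. By transversality, $\phi\circ\hat\xi$ has constant sign. So the sequence $\phi(\rho_b(\gamma)^{2n}\hat\xi(y))$, $n\in\Zb$, has constant sign.

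Now $\xi^*(x)$ does not depend on $b$, and $\xi(y)$ is the image under $\Lambda^kb$ of a line that does not depend on $b$. Up to a constant factor, our sequence is therefore
\[\sum_Kc_K\prod_{a\in K}b_a\,e^{4\ell n(d+1-2a)},\]
with $c_K$ independent of $b$. Put $K_+=\{1,\dots,k\}$ and $K_-=\bar K_+$. Transversality for $\tau\circ j$ gives $c_{K_\pm}\neq0$, so the term $K_\pm$ dominates as $n\to\pm\infty$. Hence
\[c_{K_+}c_{K_-}\prod_{a\in K_+}b_a\prod_{a\in K_-}b_a>0.\]
This applies in particular to $b=\mathrm{Id}$, so $c_{K_+}c_{K_-}>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a spread arithmetic $\theta$ and a large $\ell$. Let the seed for $S_1$ run along the path of Lemma \ref{lem:path}, and let the arguments of the $b_a$ vary. By Propositions \ref{prop:piece}(3) and \ref{prop:main}(2), the resulting $\rho_b$ form a connected family of representations that are Borel Anosov in restriction to $\Fc_p$. We find (1)--(4) in this family.

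Start with the Fuchsian seed. Take $b_a>0$ for $a\geq2$, and $b_1=e^{\ii\vartheta}e^{\ell\theta_1}$ with $0\leq\vartheta\leq\pi$. For $\vartheta=0$, the real representations $\rho_{b^t}$, $0\leq t\leq1$, join $\rho_b$ to $\tau\circ j$. So $\rho_b$ is Hitchin, hence Borel Anosov \cite{Lab06}. For $\vartheta=\pi$, $\rho_b$ is real, and by Lemma \ref{lem:sign} it is not $k$-Anosov for any $k$. In between, the path meets the boundary of each of the sets in (3). This proves (1)--(3).

Next take the seed $(s+2\pi\ii/q,x)$. Before the final conjugation in Proposition \ref{prop:piece}, we have $j_1(\alpha^q)=-h(qs)$, and $j_1(\beta)$ stays bounded as $s\to0$. These two elements are loxodromic with disjoint fixed points. For small $s$ they violate J\o rgensen's inequality \cite{Jor}. So $j_1(\Gamma_1)$ is non-elementary and non-discrete. Since $\operatorname{tr}^2j_1(\alpha)\notin\Rb$, it normalizes no real form of $\mathfrak{sl}(2,\Cb)$, and it is therefore dense in $\SL(2,\Cb)$.

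Let $\mathfrak h$ be the Lie algebra of the closure of $\rho_b(\Gamma)$. It contains $\mathfrak s=d\tau(\mathfrak{sl}(2,\Cb))$. As a real $\mathfrak s$-module, $\mathfrak{sl}(d,\Cb)$ is a sum of pairwise non-isomorphic irreducible modules, which are complex subspaces of dimensions $3,5,\dots,2d-1$. So $\mathfrak h$ is one of finitely many complex subspaces. Since $j_2(\Gamma_2)$ is Zariski dense, $\mathfrak h$ is normalized by $b\mathfrak sb^{-1}$.

For a given non-zero proper subspace, the last condition is Zariski closed in $b$. It does not hold for all diagonal $b$, because the algebras $b\mathfrak sb^{-1}$ together generate the simple algebra $\mathfrak{sl}(d,\Cb)$. The diagonal matrices with prescribed moduli are Zariski dense among diagonal matrices. So for generic arguments of the $b_a$, we have $\mathfrak h=\mathfrak{sl}(d,\Cb)$. This proves (4).
\end{proof}

\subsection{Real representations in dimension two}
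Corollary \ref{cor:real} follows from Theorem \ref{thm:main}(2) and the next proposition, which may be known to specialists. Its proof combines the properness of the energy, as in \cite{GoW,Lab08}, with the motion of branch points, as in \cite{CDF}.

\begin{proposition}
A simple Anosov representation $\rho:\Gamma\to\SL(2,\Rb)$ is Fuchsian.
\end{proposition}

\begin{proof}
By \eqref{eq:eig}, each simple $\delta$ has translation length at least $L(\delta)/C$. The representation is non-elementary. Indeed, if it fixed a point of $\partial\Hb^2$, then $\rho(\gamma)$ would have trace $2$. In the other elementary cases, some simple generator would be elliptic or central. So for each $X$ in Teichm\"uller space there is a unique equivariant harmonic map $\widetilde X\to\Hb^2$ \cite{Don}. Let $E(X)$ be its energy.

Integrating over embedded annuli gives $E(X)\operatorname{Ext}_X(\delta)\geq L(\delta)^2/C$ for simple $\delta$, where $\operatorname{Ext}$ is extremal length. Also $\operatorname{Ext}_S(\delta)\leq CL(\delta)^2$, by compactness of the space of projective measured foliations. By Kerckhoff's formula for the Teichm\"uller distance \cite{Ker}, $E$ is proper. Its minima thus form a non-empty compact set. Choose a minimum $X$ of largest Euclidean norm in a Bers embedding. Its harmonic map $f$ is weakly conformal \cite{SU} and non-constant. After a reflection of $\Hb^2$, it is holomorphic.

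Suppose that $f$ has a critical point $x_0$. Let $\psi$ be a bump function equal to $1$ near $x_0$, supported in a small disc with no other critical point. In the upper half-plane coordinate, put $f_t=f+t\psi$ for small $t\in\Cb$, and extend this change equivariantly. Then $f_t$ is holomorphic for a complex structure $X_t$ whose Beltrami coefficient depends holomorphically on $t$. Its energy equals its area, which is independent of $t$ by Stokes' theorem. So $X_t$ is also a minimum of $E$, and $X_t=X$ by the maximum principle. By uniqueness of harmonic maps, $f_t$ has the same countable set of critical values as $f$. But $f(x_0)+t$ is a critical value of $f_t$ for every small $t$, a contradiction. So $f$ is the developing map of a hyperbolic structure.
\end{proof}

\section{Mapping class group dynamics}\label{sec:mcg}

In this section $p=0$ and $d\geq4$.

\subsection{A larger domain of discontinuity}
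Let $\mathcal W$ be the set of representations having a neighbourhood on which
\[\log|\lambda_1(\rho(\delta))|\geq L(\delta)/C\]
for all simple closed geodesics $\delta$, with a uniform constant $C$. This set is open, and invariant under conjugation and under automorphisms of $\Gamma$. Since $d\log|\lambda_1|\geq\log|\lambda_k/\lambda_{k+1}|$, Theorem \ref{thm:BG} and \eqref{eq:eig} show that it contains all simple $k$-Anosov representations.

The action on $\mathcal W$ is properly discontinuous by the argument of \cite{Min,Lee,TW}, which we recall. On a compact set $\mathcal C\subset\mathcal W$, the ratio $\log|\lambda_1(\rho(\delta))|/L(\delta)$ lies between two positive constants, for all simple $\delta$. If both $\rho$ and $\rho\circ\varphi$ are conjugate to elements of $\mathcal C$, then $L(\varphi(\delta))/L(\delta)$ is bounded in terms of $\mathcal C$. Applied to a finite filling family of simple curves, this leaves finitely many mapping classes $\varphi$.

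\begin{lemma}\label{lem:W}
For $\ell$ large, $\rho_b\in\mathcal W$ whenever $\theta$ is spread.
\end{lemma}

\begin{proof}
A window contains at most one wall, and the sets of levels $\{1,d-1\}$ and $\{2,d-2\}$ are disjoint. So every simple closed geodesic belongs to $\Zc_1$ or $\Zc_2$. Apply Proposition \ref{prop:main}(1), together with the local uniformity in Theorem \ref{thm:BG}, to each of these two families.
\end{proof}

\subsection{Closing all the gaps on simple curves}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Fix Fuchsian seeds and a large $\ell$. In this proof, implicit constants may depend on $\ell$. Each $\rho_b$ is irreducible, since its restriction to $\Gamma_1$ is. By Lemma \ref{lem:W}, it suffices to find $b$, with $\theta$ spread, such that for each $k\leq m:=\lfloor d/2\rfloor$ some simple curve has $|\lambda_k|=|\lambda_{k+1}|$. The inverse curve then rules out the index $d-k$.

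Take a simple closed geodesic crossing $c$ twice, and let $\delta_n$ be its image under the $n$-th power of the Dehn twist about $c$. With the appropriate direction of twisting, this adds $(-1)^in$ to $n_i$ and leaves the $g_i$ unchanged. By \eqref{eq:H}, $\Lambda^k\rho_b(\delta_n)$ is conjugate, up to a sign independent of $b$, to $D_0P_0D_1P_1$. Here $P_0,P_1$ are fixed matrices without zero entries, and
\[\log|(D_i)_{KK}|=(-1)^i\ell\sum_{a\in K}f_a(4n)+O(1).\]

Let $t$ be large. Choose a strictly convex vector $\theta^0$ whose walls are separated by distances much larger than $t$. For $k\leq m$, put $a_k=d+1-k$. The wall $s_{1a_k}$ of $\theta^0$ has level $k$. Choose an integer $n(k)$ with $|4n(k)-s_{1a_k}|\leq2$. Let
\[\Omega=\{z\in\Cb^m:e^{-t}\leq|z_k|\leq e^t\text{ for all }k\}.\]
For $z\in\Omega$, define $b(z)$ by multiplying the entry of index $a_k$ of $\diag(e^{\ell\theta^0_a})$ by $z_k$, for each $k$. All the corresponding vectors $\theta$ are spread.

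Let $\lambda,\lambda'$ be the two eigenvalues of largest modulus of $\Lambda^k\rho_{b(z)}(\delta_{n(k)})$, with $|\lambda|\geq|\lambda'|$, and put
\[\phi_k(z)=\lambda\,(1-|\lambda'/\lambda|).\]
This is a well-defined continuous function. It vanishes exactly when $\rho_{b(z)}(\delta_{n(k)})$ has $|\lambda_k|=|\lambda_{k+1}|$. We must show that $\phi=(\phi_1,\dots,\phi_m)$ has a zero.

On the face $|z_k|=e^{\pm t}$, each of $D_0$ and $D_1$ has one entry that exceeds the others by a factor at least $e^{t-O(1)}$. The indices $K^\pm$ and $K'^\pm$ of these entries are constant on the face. So, uniformly on the face as $t\to\infty$, we have $\phi_k=(1+o(1))\psi_k^\pm$, where $\psi_k^\pm$ is, up to the above sign, the monomial in $z$ given by
\[(D_0)_{K^\pm K^\pm}\,(P_0)_{K^\pm K'^\pm}\,(D_1)_{K'^\pm K'^\pm}\,(P_1)_{K'^\pm K^\pm}.\]
The set $K^+$ is obtained from $K^-$ by replacing $1$ with $a_k$. If $2k<d$ then $K'^+=K'^-$, and if $2k=d$ then $K'^\pm$ is the complement of $K^\pm$. Hence $\psi_k^+/\psi_k^-$ equals $c_kz_k$ or $c_kz_k^2$, with $|c_k|\asymp1$.

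It follows that $\phi_k=(1+o(1))(\psi_k^++\psi_k^-)$ on both faces. For $t$ large, the linear homotopy from $\phi$ to $\psi=(\psi_k^++\psi_k^-)_{k\leq m}$ therefore has no zero on $\partial\Omega$. The map $\psi$ is holomorphic, and its zeros in $\Omega$ form a finite non-empty set. So its degree over $0$ is positive. The same is then true of $\phi$, which must vanish somewhere.
\end{proof}

\end{document}
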